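\documentclass[aps,prl,onecolumn,10pt]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\N}{\mathcal{N}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\NS}{\mathcal{NS}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\oi}{\bar{\imath}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}

\begin{document}

\title{The Full Range of Non-Local Advantages in Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-local correlations shared by the senders can raise the capacity of a classical interference channel. We determine by how much. For $K$ senders, the Shannon sum capacities with local, quantum, and non-signaling encoders obey $C^{(\Loc)}\le C^{(\Q)}\le C^{(\NS)}\le K C^{(\Loc)}$, and we show that, up to closure, these are the only constraints on their ratios. In particular, entanglement can multiply the capacity by a factor arbitrarily close to $K$, and non-signaling correlations can exceed entanglement by the same factor. Every non-local bipartite box, however weak, approaches the factor $K$ over local coding on suitable channels, and every post-quantum box does so over quantum coding. The results follow from a family of channels whose capacity, optimized over all block codes, is asymptotically a prescribed function of the value of a given Bell test. They hold for multiple access channels as well.
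\end{abstract}

\maketitle

Senders in a network compete for one channel. They cannot see each other's messages, but they can coordinate their codewords through correlations distributed in advance. These may be local, quantum, or merely non-signaling, and each class defines a capacity of the same classical channel.

Quek and Shor showed that the class matters, using interference channels built on the Clauser-Horne-Shimony-Holt (CHSH) game \cite{QS}. Yun, Rai, and Bae formulated network coding as a Bell scenario and found a strict hierarchy of the three classes over a range of two-sender channels \cite{YRB}. Their figure of merit is the sum rate of a single channel use with one-bit messages. Channels built from other games were studied in Refs.~\cite{LALS,SLSS,Nam}, and general inner and outer bounds with entangled senders in Refs.~\cite{PDB,HMAD}.

The size of the hierarchy has remained open. Yao and Jafar proved that assistance multiplies the sum capacity of a $K$-sender multiple access channel by at most $K$ \cite{YJ1}, and that non-signaling correlations approach this factor over local ones \cite{YJ2}. For entanglement, they note that the known gains on such channels are below $6\%$ and that the bound $K$ might be loose \cite{YJ1}. (Their large quantum gains concern a different model, in which the senders observe a channel state.) The largest quantum gain that we know to have been reported for an interference channel is about $1.36$ \cite{QS}. Between non-signaling and quantum assistance, Ref.~\cite{SLSS} obtains $2$ bits against at most $1.78$.

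In this work, we find all possible ratios among the three Shannon sum capacities, for every number of senders. Either step of the hierarchy can take up the whole factor $K$. We also show that the maximal gain is a property of every non-local box. The main tool is a converse for entangled block codes that is tight to leading order for a channel built on an arbitrary two-party Bell test.

Let us first fix the setting. A memoryless channel $\N:(X_1,\dots,X_K)\to(Y_1,\dots,Y_K)$ with finite alphabets connects $K\ge2$ senders to $K$ receivers. The messages $M_i$ are independent and uniform. A code of length $n$ consists of an encoding $P(X_1^n\cdots X_K^n|M_1\cdots M_K)$ and of decoders that estimate $M_i$ from $Y_i^n$. The encoding is in $\Loc$ if it uses shared randomness only. It is in $\Q$ if each sender obtains its codeword by a message-dependent measurement on its part of a shared state, of any finite dimension. It is in $\NS$ if, for each $i$, the joint distribution of the other codewords does not depend on $M_i$. For a resource $\Res$, the sum capacity $C^{(\Res)}(\N)$ is the supremum of $\sum_iR_i$ over rates achievable with vanishing average error. For a bipartite non-signaling box $P(a,b|x,y)$, we write $C^{(P)}$ when every pair of senders may use any number of independent copies of $P$, with inputs chosen from their messages, together with shared randomness. Logarithms are in base $2$.

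The argument of Ref.~\cite{YJ1}, recalled in Appendix I, gives
\begin{equation}
C^{(\Loc)}\le C^{(\Q)}\le C^{(\NS)}\le K\,C^{(\Loc)} \label{eq:chain}
\end{equation}
for every channel. We now construct the channels that fill this range.

A \emph{game} has independent uniform questions $x,y\in\F_2^{\ell}$, answers $a,b$ in a finite set $\mathcal A$, and an acceptance probability $G(a,b|x,y)\in[0,1]$. A box has the value
\[
\omega(P)=2^{-2\ell}\sum_{a,b,x,y}G(a,b|x,y)P(a,b|x,y),
\]
and $\omega_{\Loc}$, $\omega_{\Q}$ are its suprema over local and quantum boxes. Any two-party Bell functional takes this form after an increasing affine rescaling. If necessary, one adds dummy questions on which $G=0$ and duplicates answers.

Fix a game, integers $r,k\ge1$, and a continuous nondecreasing function $F:[0,1]\to[0,1]$. Each pair of senders $i<j$ is assigned $r$ \emph{tests}. The channel $\N_k$ acts as follows.
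\begin{enumerate}
\item The input of sender $i$ consists of a \emph{payload} $u_i\in\F_2^k$ and, for each test $e$ involving $i$, a table of answers $a_{i,e}:\F_2^{\ell\times k}\to\mathcal A$.
\item For each test $e$, the channel draws an independent uniform matrix $s_e\in\F_2^{\ell\times k}$, the \emph{seed}. A test $e$ of the pair $i<j$ is passed, independently of the others, with probability
\[
G\big(a_{i,e}(s_e),\,a_{j,e}(s_e)\,\big|\,s_eu_i,\,s_eu_j\big).
\]
\item Let $w$ be the minimum, over pairs, of the fraction of tests passed. If at most one payload is nonzero, the channel \emph{opens}. Otherwise it opens with probability $F(w)$.
\item If the channel opens, $Y_i=u_i$ for all $i$. If not, every $Y_i$ is an erasure symbol.
\end{enumerate}
Letting a game control the noise is the idea of Refs.~\cite{QS,LALS}. There the questions are the payloads themselves, so the senders can trade some rate for easier questions. Here the questions are random hashes of the payloads, and a sender who conveys any fixed fraction of $k$ bits in a channel use faces almost uniform questions. Seeded extractors were used for the related purpose of running Bell tests with weak randomness in Ref.~\cite{Ram}.

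Let $\beta_1,\dots,\beta_{K(K-1)/2}$ be independent, with each $r\beta_p$ binomial with parameters $(r,\omega)$, and put
\[
F_r^-(\omega)=\Ex\,F(\min\nolimits_p\beta_p),\qquad F_r^+(\omega)=\Ex\,F(\beta_1).
\]
These polynomials in $\omega$ coincide for $K=2$. For every $K$, both tend to $F(\omega)$ as $r\to\infty$.

\begin{theorem}\label{thm:cap}
There is a constant $c$, computable from $K,\ell,|\mathcal A|,r$ alone, such that for $\Res\in\{\Loc,\Q\}$ and all $k$,
\begin{equation}
\max\{1,KF_r^-(\omega_{\Res})\}-ck^{-1/8}\le\frac{C^{(\Res)}(\N_k)}{k}\le\max\{1,KF_r^+(\omega_{\Res})\}+ck^{-1/8}. \label{eq:main}
\end{equation}
For any non-signaling box $P$, the lower bound holds for $C^{(P)}$ with $\omega(P)$ in place of $\omega_{\Res}$. Moreover,
\begin{equation}
C^{(\NS)}(\N_k)/k\le\max\{1,KF(1)\}+ck^{-1/8}. \label{eq:ns}
\end{equation}
All these bounds remain valid if one receiver sees all outputs and decodes all messages.
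\end{theorem}

The lower bounds and Eq.~(\ref{eq:ns}) are elementary (Appendix I). The upper bound in Eq.~(\ref{eq:main}) must deal with senders who choose their payloads by measuring the shared state, jointly over the whole block. In Appendix II, we bound the rate of each sender by the entropy of its payload, in one channel use, given the quantum systems of all the others. In Appendix III, we split the state by local projectors into branches in which each payload is either almost predictable or highly unpredictable for the others. A predictable payload carries almost no rate. In Appendix IV, we show that on a branch with two unpredictable payloads the tests are genuine Bell tests, and that the branches do not interfere. Every branch therefore contributes about $k$ or $KkF_r^+(\omega_{\Res})$ bits at most.

For example, take $K=2$, $r=1$, $F(w)=w$, and the CHSH game \cite{CHSH}. Its local value is $3/4$, its quantum value is $(2+\sqrt2)/4$ \cite{Tsi}, and the Popescu-Rohrlich (PR) box wins it with certainty \cite{PR}. Theorem~\ref{thm:cap} gives
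\[
\lim_{k\to\infty}\frac1k\big(C^{(\Loc)},\,C^{(\Q)},\,C^{(\NS)}\big)=\Big(\frac32,\ 1+\frac1{\sqrt2},\ 2\Big).
\]
Tsirelson's bound thus appears as a Shannon capacity. Other choices of $F$ give the whole range.

\begin{theorem}\label{thm:range}
For each $K\ge2$, the closure of the set of pairs $\big(C^{(\Q)}/C^{(\Loc)},\,C^{(\NS)}/C^{(\Loc)}\big)$, over $K$-sender interference channels with $C^{(\Loc)}>0$, is
\[
\{(\alpha,\beta):1\le\alpha\le\beta\le K\}.
\]
In particular, $\sup C^{(\Q)}/C^{(\Loc)}=\sup C^{(\NS)}/C^{(\Q)}=K$.
\end{theorem}

\begin{proof}
One inclusion is Eq.~(\ref{eq:chain}). For the other, take the CHSH game and a continuous nondecreasing $F$ with $F(3/4)=1/K$, $F((2+\sqrt2)/4)=\alpha/K$, and $F(1)=\beta/K$. Choose $r$ large and then $k$ large. By Eq.~(\ref{eq:main}), $C^{(\Loc)}/k$ and $C^{(\Q)}/k$ are arbitrarily close to $1$ and $\alpha$. By the lower bound for the PR box and Eq.~(\ref{eq:ns}), $C^{(\NS)}/k$ is arbitrarily close to $\beta$.
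\end{proof}

We next ask which correlations are useful. Yun, Rai, and Bae observed that, on a fixed channel, a more non-local box can give a lower rate \cite{YRB}. Once the channel may be chosen, the degree of non-locality does not matter at all. Let $\overline{\Res}$ denote the closure of the set of bipartite boxes in $\Res$.

\begin{theorem}\label{thm:every}
Let $P$ be a bipartite non-signaling box with finite alphabets, and let $\Res\in\{\Loc,\Q\}$. If $P\in\overline{\Res}$, then $C^{(P)}\le C^{(\Res)}$ on every channel. If $P\notin\overline{\Res}$, then
\[
\sup_{\N}\,C^{(P)}(\N)/C^{(\Res)}(\N)=K,
\]
where $\N$ ranges over $K$-sender interference channels with $C^{(\Loc)}>0$.
\end{theorem}

\begin{proof}
A code uses finitely many copies of $P$. If $P\in\overline{\Res}$, replacing them by a nearby box in $\Res$ changes the error arbitrarily little. If $P\notin\overline{\Res}$, a hyperplane separates $P$ from this closed convex set and gives a game with $\omega(P)>\omega_{\Res}$. Choose $F$ with $F(\omega_{\Res})=0$ and $F(\omega(P))=1$. For large $r$ and then large $k$, Theorem~\ref{thm:cap} gives $C^{(\Res)}/k\le1+\epsilon$ and $C^{(P)}/k\ge K-\epsilon$ for any prescribed $\epsilon>0$. The ratio never exceeds $K$, by Eq.~(\ref{eq:chain}) and $C^{(P)}\le C^{(\NS)}$.
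\end{proof}

Two senders can therefore almost double the capacity of some channel with any box that violates a Bell inequality. Likewise, $\overline{\Q}$ is exactly the set of boxes that never outperform entanglement in network coding.

The factor $K$ also governs computation. The best single-user capacity, defined in Appendix I, can be computed to any precision and lies between $C^{(\Q)}/K$ and $C^{(\Q)}$. No algorithm guarantees a better factor.

\begin{corollary}
Fix $K\ge2$ and $1\le\kappa<K$. No algorithm, given a $K$-sender interference channel with rational transition probabilities, always outputs a rational number between $C^{(\Q)}/\kappa$ and $C^{(\Q)}$.
\end{corollary}

\begin{proof}
Ref.~\cite{MIP} computes from each Turing machine a two-player game, with a rational question distribution $p$ and a predicate $V$, whose quantum value is $1$ if the machine halts and at most $1/2$ otherwise. Pad the question sets to $\F_2^\ell$, and put $G=pV$ and $\theta=2^{-2\ell}$. Then $\omega_{\Q}=\theta$ or $\omega_{\Q}\le\theta/2$, respectively. Let $F$ rise linearly from $0$ at $2\theta/3$ to $1$ at $5\theta/6$. By Hoeffding's inequality, $F_r^-(\omega_{\Q})\ge1-K^2e^{-r\theta^2/18}$ in the first case and $F_r^+(\omega_{\Q})\le e^{-r\theta^2/18}$ in the second. Fix a rational $\epsilon>0$ with $(K-\epsilon)/\kappa>1+\epsilon$. By Theorem~\ref{thm:cap}, we can compute $r$ and $k$ such that $C^{(\Q)}/k\ge K-\epsilon$ in the first case and $C^{(\Q)}/k\le1+\epsilon$ in the second. The algorithm would thus decide halting.
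\end{proof}

Undecidability was previously shown for attaining the perfect rate of a game channel \cite{LALS}, and for approximating an entangled capacity in a model of covert channels \cite{Mes}. The corollary gives the sharp approximation factor in the standard model.

Three remarks concern the scope. First, Theorems~\ref{thm:range} and \ref{thm:every} and the corollary hold for multiple access channels, by the last sentence of Theorem~\ref{thm:cap}. Second, the quantum upper bound survives if the receivers also hold part of the entangled state (Appendix II). Third, our lower bounds come from encodings of a single channel use. Theorem~\ref{thm:cap} therefore also holds for the single-use sum rate of Ref.~\cite{YRB}, taken with $k$-bit messages.

In conclusion, the inequalities in Eq.~(\ref{eq:chain}) describe the hierarchy of local, quantum, and non-signaling sum capacities completely. The factor $K$ is the true limit for entanglement, and every non-local box approaches it.

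The price is size. The input alphabets of $\N_k$ are doubly exponential in $k$, and our codes consume exponentially many boxes per channel use. Appendix V gives two-sender channels with small alphabets for the gap between $C^{(\NS)}$ and $C^{(\Q)}$. It would be interesting to find comparably small channels on which $C^{(\Q)}/C^{(\Loc)}$ is close to $K$. We have not determined the local and quantum Shannon capacities of the four-input channels of Ref.~\cite{YRB}.

\appendix
\section*{APPENDICES}

Throughout, $\delta=k^{-1/4}$. The notation $O(\cdot)$ hides constants computable from $K,\ell,|\mathcal A|,r$ alone. They do not depend on $k$, $G$, $F$, the block length, or the dimension of any quantum system. The subscript $\oi$ refers to all parties other than sender $i$.

\section{I.~~Achievable rates and non-signaling bounds}

\subsection{(a).~~The factor $K$}

Let $C_1$, the best single-user capacity, be the maximum of $I(X_i;Y_i|X_{\oi}=\mathbf x)$ over $i$, over constant inputs $\mathbf x$ of the other senders, and over distributions of $X_i$. Clearly $C_1\le C^{(\Loc)}$. For a non-signaling encoding, $M_i$ is independent of $X_{\oi}^n$. Hence
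\[
I(M_i;Y_i^n)\le I(M_i;Y_i^n|X_{\oi}^n)\le I(X_i^n;Y_i^n|X_{\oi}^n)\le nC_1 ,
\]
where the last step uses that the channel is memoryless. Fano's inequality gives $C^{(\NS)}\le KC_1$ and thus Eq.~(\ref{eq:chain}). For a multiple access channel, replace $Y_i$ by the common output.

\subsection{(b).~~Lower bounds in Theorem~\ref{thm:cap}}

If all other payloads are zero, sender $1$ has a noiseless $k$-bit channel. So every capacity is at least $k$.

Now let the senders hold copies of $P$. For each channel use, each test $e$ of a pair $i<j$, and each matrix $s$, they feed $su_i$ and $su_j$ into a fresh copy and record the outputs as $a_{i,e}(s)$ and $a_{j,e}(s)$. This turns $\N_k$ into a memoryless channel whose inputs are the payloads. Take independent uniform payloads $U_i$. Random coding, with interference treated as noise \cite{EGK}, achieves the rates
\[
I(U_i;Y_i)=k-H(U_i|Y_i)\ge k\Pr[\text{open}].
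\]
Except with probability $K^22^{-k}$, the payloads are nonzero and distinct, hence pairwise linearly independent over $\F_2$. For such payloads, $(s_eu_i,s_eu_j)$ is uniform, and the tests are passed independently with probability $\omega(P)$. Therefore
\[
\Pr[\text{open}]\ge F_r^-(\omega(P))-K^22^{-k}.
\]
Letting $\omega(P)\to\omega_{\Res}$ within $\Res$ gives the lower bound in Eq.~(\ref{eq:main}).

\subsection{(c).~~Proof of Eq.~(\ref{eq:ns})}

By Fano's inequality, the sum rate is at most the largest possible entropy of $Y=(Y_1,\dots,Y_K)$ in one channel use. Reveal two bits: whether at most one payload is nonzero, and whether the channel opens. If at most one payload is nonzero, $Y$ takes at most $K2^k$ values. Otherwise the channel opens with probability at most $F(1)$, and $Y$ then takes at most $2^{Kk}$ values. So $H(Y)\le2+\log K+k\max\{1,KF(1)\}$.

\section{II.~~Reduction to one channel use}

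A \emph{configuration} consists of finite-dimensional Hilbert spaces $E_1,\dots,E_K$, a unit vector $\phi\in\bigotimes_iE_i$, and on each $E_i$ a projective measurement whose outcome is the channel input of sender $i$. For $\Res=\Loc$, we require $\phi$ to be a product vector. Let $\Pi^i_u$ be the projector on $E_i$ for the event $u_i=u$.

Given the seeds $s=(s_e)_e$, the \emph{record} $\tau_i$ of sender $i$ consists of the bit indicating whether $u_i=0$ and of the pairs $(s_eu_i,a_{i,e}(s_e))$ for all tests $e$ involving $i$. It takes at most
\[
d=2\,(2^\ell|\mathcal A|)^{r(K-1)}=O(1)
\]
values. The probability that the channel opens is a function $\Gamma(\tau)\in[0,1]$ of $\tau=(\tau_1,\dots,\tau_K)$. Let $\Theta_{s,\tau}$ be the projector for obtaining $\tau$. It is a tensor product of local projectors, and it commutes with every $\Pi^i_u$.

For a vector $v\ne0$, measure $u_i$ on $v/\|v\|$ and discard $E_i$. In terms of the resulting classical-quantum state, put $\mathsf H_i(v)=\|v\|^2H(U_i|E_{\oi})$, and put $\mathsf H_i(0)=0$. Define
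\[
J_i(\phi)=\Ex_s\sum_\tau\Gamma(\tau)\,\mathsf H_i(\Theta_{s,\tau}\phi).
\]

\begin{lemma}\label{lem:single}
For $\Res\in\{\Loc,\Q\}$, even with a joint receiver, $C^{(\Res)}(\N_k)\le K\log d+\sup\sum_iJ_i(\phi)$, where the supremum is over configurations.
\end{lemma}

\begin{proof}
Consider a code of length $n$. For $\Res=\Loc$, fix the randomness at its best value, so that the shared state is trivial. For $\Res=\Q$, purify the state and give the purifying system to sender $1$. Let sender $i$ have the message set $\mathcal M_i$ and the measurements $\{L_{\mathbf x|m}\}_{\mathbf x}$, where $\mathbf x$ is a codeword. Apply to its system the isometry
\[
|\mathcal M_i|^{-1/2}\sum_{m,\mathbf x}|m\rangle|\mathbf x\rangle\otimes\sqrt{L_{\mathbf x|m}},
\]
and call the output space $E_i$. We obtain a pure state $\Psi$, which is a product if $\Res=\Loc$. The message $M_i$ and the $n$ channel inputs of sender $i$ are now outcomes of commuting projective measurements on $E_i$. The outcome $M_i$ is independent of $E_{\oi}$, because $\sum_{\mathbf x}L_{\mathbf x|m}=1$.

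Simulate the channel in the following order. Draw all seeds $S^n$, measure all records $T^n$, and draw the indicators $W^n$ of the uses that open. Then, for $t=1,\dots,n$, measure all payloads of use $t$ if $W_t=1$. This produces the outputs $Y^{(t)}=(Y_1^{(t)},\dots,Y_K^{(t)})$ with the correct joint distribution. Put
\[
Z_t=(S^n,T^n,W^n,Y^{(1)},\dots,Y^{(t)}),\qquad \Phi_t=I(M_i;Z_tE_{\oi}),
\]
where $\Phi_t$ is evaluated just after $Z_t$ is obtained. The measurement of $M_i$ commutes with all the others and may be made first.

Initially $I(M_i;S^nE_{\oi})=0$. Adjoining the $n$ classical records of sender $i$ adds at most $n\log d$. The other records and $W^n$ are obtained by processing the systems already present. So $\Phi_0\le n\log d$.

In step $t$, let sender $i$ measure first. By the chain rule, and since $Y_i^{(t)}$ is classical, this adds at most $H(Y_i^{(t)}|Z_{t-1}E_{\oi})$. The measurements of the other senders act on $Z_{t-1}E_{\oi}$ and cannot increase the mutual information. Hence
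\begin{equation}
I(M_i;Y^{(1)}\cdots Y^{(n)})\le\Phi_n\le n\log d+\sum_{t=1}^nH(Y_i^{(t)}|Z_{t-1}E_{\oi}). \label{eq:tele}
\end{equation}

The entropies on the right are the same whether or not $M_i$ has been measured, so we now leave it unmeasured. Write $Z_{t-1}=(Z',S_t,T_t,W_t)$. The part $Z'$ involves only channel uses other than $t$. As all measurements commute, it can be generated first. Given $Z'=z$, the seeds $S_t$ are still uniform, and the state is a pure state $\phi_z$ obtained from $\Psi$ by local projectors. With the input measurements of use $t$, it is a configuration, and it does not depend on $i$. The $t$-th entropy in Eq.~(\ref{eq:tele}) equals $\Ex_zJ_i(\phi_z)$. Summing over $i$ and applying Fano's inequality proves the lemma.
\end{proof}

If the receivers hold a further system $E_0$, include it in every $E_{\oi}$. Then $\Phi_n$ also bounds the information available to them, and this appendix and the next two apply unchanged.

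\section{III.~~Predictable and unpredictable payloads}

We use two standard facts. Let $v,v'\in E\otimes E'$ have the reduced operators $\rho,\sigma$ on $E$, not necessarily normalized. Uhlmann's theorem \cite{Uhl} and the Powers-St\o rmer inequality \cite{PS} state that
\begin{align}
\max_V|\langle v'|V|v\rangle|&=\|\sqrt\rho\sqrt\sigma\|_1, \label{eq:uhl}\\
\tr\rho+\tr\sigma-2\|\sqrt\rho\sqrt\sigma\|_1&\le\|\rho-\sigma\|_1, \label{eq:ps}
\end{align}
where $V$ ranges over unitaries on $E'$.

\subsection{(a).~~The guessing norm}

For a POVM $N=\{N_u\}$ on $E_{\oi}$, let $\Lambda_N=\sum_u\Pi^i_u\otimes N_u$. Define
\[
\|v\|_i^2=\max_N\langle v|\Lambda_N|v\rangle,\qquad \|h\|_i^*=\max\{|\langle h|v\rangle|:\|v\|_i\le1\}.
\]
For a unit vector, $\|v\|_i^2$ is the best probability of guessing $u_i$ from $E_{\oi}$. The function $\|\cdot\|_i$ is a maximum of seminorms, and $N_u=2^{-k}$ shows that it is a norm. Its dual norm is $\|\cdot\|_i^*$.

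Call $X=X_i\otimes X_{\oi}$ \emph{$i$-admissible} if both factors are contractions and $X_i$ commutes with every $\Pi^i_u$. Then
\begin{equation}
\|Xv\|_i\le\|v\|_i,\qquad\|Xh\|_i^*\le\|h\|_i^*. \label{eq:mono}
\end{equation}
Indeed, $X^\dagger\Lambda_NX\le\sum_u\Pi^i_u\otimes X_{\oi}^\dagger N_uX_{\oi}$, and the operators $X_{\oi}^\dagger N_uX_{\oi}$ can be enlarged to a POVM. The second inequality follows by duality, because $X^\dagger$ is also $i$-admissible. Every $\Theta_{s,\tau}$, and every contraction on $E_{\oi}$, is $i$-admissible.

\subsection{(b).~~Local splitting}

For classical inputs, one can sort the symbols by their probabilities, as in the converse of Ref.~\cite{YJ2}. The next lemma is a quantum substitute. The first half of its proof is an energy-increment decomposition of the kind surveyed in Ref.~\cite{Gow}. Put $m_0=\lceil\delta^{-2}\rceil$ and $B_{\max}=\delta^{-2m_0}$.

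\begin{lemma}\label{lem:split}
For every unit vector $\phi$ and every $i$, there are a number $B\in[1,B_{\max}]$, vectors $l,h$, and a projector $A$ on $E_i$ such that
\[
\|l\|_i\le\delta^2/B,\qquad\|h\|_i^*\le B,\qquad\|A\phi-l\|\le3\delta,\qquad\|(1-A)\phi-h\|\le3\delta .
\]
\end{lemma}

\begin{proof}
For $j=0,\dots,m_0$, let $h_j$ be the point closest to $\phi$, in the Hilbert norm, in the convex set $\{g:\|g\|_i^*\le\delta^{-2j}\}$. Put $l_j=\phi-h_j$. For every $g$ in that set,
\begin{equation}
\re\langle l_j|g-h_j\rangle\le0. \label{eq:var}
\end{equation}
Maximizing over $g$ gives
\[
\delta^{-2j}\|l_j\|_i\le\re\langle l_j|h_j\rangle\le\tfrac14\|l_j+h_j\|^2\le1.
\]
Taking $g=h_{j-1}$ in Eq.~(\ref{eq:var}) gives $\|l_{j-1}\|^2\ge\|l_j\|^2+\|h_j-h_{j-1}\|^2$. Since $\|l_0\|\le1$, some $j\ge1$ has $\|h_j-h_{j-1}\|^2\le1/m_0\le\delta^2$. Set $B=\delta^{-2(j-1)}$, $l=l_j$, and $h=h_{j-1}$. The first two claims hold, and $\phi=l+h+z$ with $\|z\|\le\delta$.

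Let $\rho,\sigma$ be the reduced operators of $l,h$ on $E_i$. By Eqs.~(\ref{eq:uhl}) and (\ref{eq:mono}),
\[
\|\sqrt\rho\sqrt\sigma\|_1=\max_{V\text{ on }E_{\oi}}|\langle h|V|l\rangle|\le\|h\|_i^*\,\|l\|_i\le\delta^2 .
\]
Let $A$ project onto the positive eigenspaces of $\rho-\sigma$. By Eq.~(\ref{eq:ps}),
\[
\|(1-A)l\|^2+\|Ah\|^2=\tfrac12\big(\tr\rho+\tr\sigma-\|\rho-\sigma\|_1\big)\le\delta^2 .
\]
The last two claims follow from
\[
A\phi-l=Ah-(1-A)l+Az,\qquad(1-A)\phi-h=(1-A)l-Ah+(1-A)z.\qedhere
\]
\end{proof}

The projector $A$ need not commute with the measurement of sender $i$, and we never assume that it does.

\subsection{(c).~~Predictable payloads carry little entropy}

\begin{lemma}\label{lem:ent}
If $\|v\|\le1$ and $\|h\|_i^*\le B$ with $1\le B\le B_{\max}$, then
$\mathsf H_i(v)\le k(\|v-h\|+\delta)^2+O(k\delta)$.
\end{lemma}

\begin{proof}
For every vector $g$,
\[
\min_N\big[2\re\langle h|g\rangle-\langle g|\Lambda_N|g\rangle\big]\le2B\|g\|_i-\|g\|_i^2\le B^2 .
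\]
The bracket is continuous, concave in $g$, and affine in $N$, and the POVMs form a compact convex set. By the minimax theorem \cite{Sion}, a single $N$ makes the bracket at most $B^2$ for all $g$.

Put $\theta=\delta^2/B^2$. Let $\Xi_u$ be the spectral projector of $N_u$ for eigenvalues above $\theta$, and let $\Xi=\sum_u\Pi^i_u\otimes\Xi_u$. Then $\sum_u\Xi_u\le1/\theta$ and $(1-\Xi)\Lambda_N(1-\Xi)\le\theta$. The choice $g=(1-\Xi)h/\theta$ yields $\|(1-\Xi)h\|^2\le\theta B^2=\delta^2$. Hence $\|(1-\Xi)v\|\le\|v-h\|+\delta$.

Let $\rho_{UE}$ be the classical-quantum state that defines $\mathsf H_i(v)$. The test $\sum_u|u\rangle\langle u|\otimes\Xi_u$ accepts it with probability $p=\|\Xi v\|^2/\|v\|^2$. It accepts $2^{-k}1_U\otimes\rho_E$ with probability at most $2^{-k}/\theta$. Monotonicity of the relative entropy gives
\[
k-H(U|E)=D(\rho_{UE}\,\|\,2^{-k}1_U\otimes\rho_E)\ge p\log(2^k\theta)-1 .
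\]
So $\mathsf H_i(v)\le k\|(1-\Xi)v\|^2+\log(2/\theta)$. Finally, $\log(2/\theta)=O(1+\sqrt k\log k)=O(k\delta)$.
\end{proof}

\section{IV.~~Upper bound on the local and quantum capacities}

\subsection{(a).~~One test}

Call a vector $v$ with $\|v\|\le1$ \emph{$i$-free} if some $l$ satisfies $\|v-l\|\le3\delta$ and $\|l\|_i\le\delta$. By Eq.~(\ref{eq:mono}), $i$-admissible operators preserve this property. The \emph{weight} of an event on $v$ is $\|v\|^2$ times its probability on $v/\|v\|$, including the randomness of the channel.

We use the leftover hash lemma with quantum side information \cite{Ren,KRS}. Let $\rho_{UE}$ be a classical-quantum state in which $U$ can be guessed from $E$ with probability at most $\gamma$. Let $s$ be drawn from a two-universal family of maps to $\ell$ bits. Then
\begin{equation}
\Ex_s\big\|\rho_{s(U)E}-2^{-\ell}1\otimes\rho_E\big\|_1\le\sqrt{2^\ell\gamma}. \label{eq:lhl}
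\end{equation}
The maps $u\mapsto su$ with $s$ uniform in $\F_2^{\ell\times k}$ form such a family. The use of Uhlmann unitaries below follows the proofs of parallel repetition for games with independent questions \cite{CS,JPY}.

\begin{lemma}\label{lem:bell}
Let $v$ be $i$-free and $j$-free, where $i<j$, and let it be a product vector if $\Res=\Loc$. A given test $e$ of this pair, with a fresh seed, is passed on $v$ with weight at most $\omega_{\Res}\|v\|^2+O(\sqrt\delta)$.
\end{lemma}

\begin{proof}
Assume $v\ne0$ and fix the seed $s$. On $E_i$, let $Q_x$ be the projector for $su_i=x$, and let $R_a$ be the projector for $a_{i,e}(s)=a$. Define $Q'_y$ and $R'_b$ on $E_j$ in the same way. Put
\[
D_s(v)=\sum_x\big\|\tr_{E_i}\big[(Q_x-2^{-\ell})|v\rangle\langle v|\big]\big\|_1 ,
\]
and define $D'_s(v)$ likewise for sender $j$.

Let $l$ witness that $v$ is $i$-free. After normalization, Eq.~(\ref{eq:lhl}) gives $\Ex_sD_s(l)\le2^{\ell/2}\|l\|\,\|l\|_i=O(\delta)$. Also,
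\[
|D_s(v)-D_s(l)|\le2\big\||v\rangle\langle v|-|l\rangle\langle l|\big\|_1=O(\delta).
\]
Thus $\Ex_sD_s(v)=O(\delta)$, and similarly $\Ex_sD'_s(v)=O(\delta)$.

Apply Eqs.~(\ref{eq:uhl}) and (\ref{eq:ps}) to the reduced operators of $Q_xv$ and $2^{-\ell/2}v$ on $E_{\oi}$. They give a unitary $V_x$ on $E_i$ with $\|Q_xv-2^{-\ell/2}V_xv\|^2\le D_s(v)$. In the same way we obtain unitaries $V'_y$ on $E_j$. Operators on $E_i$ commute with those on $E_j$, so
\[
\|Q_xQ'_yv-2^{-\ell}V_xV'_yv\|\le\eta_s:=\sqrt{D_s(v)}+\sqrt{D'_s(v)} .
\]
Consequently,
\[
\|R_aR'_bQ_xQ'_yv\|^2\le2^{-2\ell}\|v\|^2P_s(a,b|x,y)+2\eta_s,
\qquad P_s(a,b|x,y)=\frac{\|R_aV_xR'_bV'_yv\|^2}{\|v\|^2}.
\]
The box $P_s$ arises from the measurements $\{V_x^\dagger R_aV_x\}_a$ and $\{V_y'^\dagger R'_bV'_y\}_b$ on the state $v/\|v\|$. It is quantum, and it is local if $v$ is a product. Hence $\omega(P_s)\le\omega_{\Res}$. Multiply by $G(a,b|x,y)$, sum over $a,b,x,y$, and average over $s$. Jensen's inequality gives $\Ex_s\eta_s=O(\sqrt\delta)$, which completes the proof.
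\end{proof}

\subsection{(b).~~Summing over branches}

\begin{lemma}\label{lem:sum}
Every configuration satisfies $\sum_iJ_i(\phi)/k\le\max\{1,KF_r^+(\omega_{\Res})\}+O(\sqrt\delta)$.
\end{lemma}

\begin{proof}
For each $i$, let $A_i,B_i,l_i,h_i$ be given by Lemma~\ref{lem:split}. For $f\subseteq\{1,\dots,K\}$, define the branch
\[
\phi_f=\prod_{i\in f}A_i\prod_{i\notin f}(1-A_i)\,\phi,\qquad\lambda_f=\|\phi_f\|^2 .
\]
Then $\sum_f\lambda_f=1$ and $A_i\phi=\sum_{f\ni i}\phi_f$. If $\phi$ is a product, so is every branch. For a given $i$, the factors belonging to the other senders act on $E_{\oi}$. Lemma~\ref{lem:split} and Eq.~(\ref{eq:mono}) therefore give:
\begin{enumerate}
\item[(i)] If $i\in f$, then $\phi_f$ is within $3\delta$ of a vector $l$ with $\|l\|_i\le\delta^2/B_i$. In particular, $\phi_f$ is $i$-free.
\item[(ii)] If $i\notin f$, then $\phi_f$ is within $3\delta$ of a vector $h$ with $\|h\|_i^*\le B_i$.
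\end{enumerate}

\emph{The branches do not interfere.} Write $\Theta=\Theta_{s,\tau}$. If $f\ne f'$, some $j$ belongs to exactly one of them, say $j\in f\setminus f'$. Take $l$ from (i) for $(j,f)$ and $h$ from (ii) for $(j,f')$. Since $\Theta$ is $j$-admissible,
\[
|\langle\phi_{f'}|\Theta|\phi_f\rangle|\le\|h\|_j^*\,\|\Theta l\|_j+O(\delta)=O(\delta).
\]
It follows that
\begin{equation}
\|\Theta A_i\phi\|^2=\sum_{f\ni i}\|\Theta\phi_f\|^2+O(\delta). \label{eq:dec}
\end{equation}

\emph{Only the branches containing $i$ contribute to $J_i$.} We have $\|\Theta h_i\|_i^*\le B_i$ and $\|\Theta\phi-\Theta h_i\|\le\|\Theta A_i\phi\|+3\delta$. Lemma~\ref{lem:ent} gives
\[
\mathsf H_i(\Theta\phi)\le k\|\Theta A_i\phi\|^2+O(k\delta).
\]
There are at most $d^K=O(1)$ records $\tau$. Together with Eq.~(\ref{eq:dec}), this yields
\begin{equation}
\frac1k\sum_iJ_i(\phi)\le\sum_f|f|\,o_f+O(\delta),\qquad o_f=\Ex_s\sum_\tau\Gamma(\tau)\|\Theta_{s,\tau}\phi_f\|^2 . \label{eq:of}
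\end{equation}
Here $o_f$ is the weight with which the channel opens on $\phi_f$. Always $o_f\le\lambda_f$.

\emph{A branch with two senders obeys the Bell bound.} Let $i<j$ both lie in $f$. Always guessing $u_i=0$ is a POVM, so $\|\Pi^i_0l\|\le\|l\|_i$ for every $l$. By (i), the event that $u_i=0$ or $u_j=0$ has weight $O(\delta)$ on $\phi_f$. Outside this event, the channel opens with probability $F(w)\le F(\nu/r)$, where $\nu$ is the number of tests passed by the pair $i,j$.

Run the $r$ tests of this pair one after another. Let $\mu_t(b)$ be the weight on $\phi_f$ of at least $b$ passes among the first $t$ tests, so that $\mu_t(0)=\lambda_f$. Fix the seeds, questions, and answers of the first $t-1$ tests. The remaining unnormalized vector is $\Theta'\phi_f$, where $\Theta'$ is a product of local projectors commuting with the payload measurements. This vector is $i$-free and $j$-free, and it is a product if $\Res=\Loc$. The next seed is fresh, so Lemma~\ref{lem:bell} applies. For fixed seeds there are $O(1)$ such histories. Summing over them and averaging over the earlier seeds and acceptance coins, we obtain for $b\ge1$
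\[
\mu_t(b)\le\mu_{t-1}(b)+\omega_{\Res}\big[\mu_{t-1}(b-1)-\mu_{t-1}(b)\big]+O(\sqrt\delta).
\]
The coefficients $1-\omega_{\Res}$ and $\omega_{\Res}$ are nonnegative, and the binomial tails satisfy this recursion exactly. By induction on $t$,
\[
\mu_r(b)\le\lambda_f\Pr[\mathrm{Bin}(r,\omega_{\Res})\ge b]+O(\sqrt\delta).
\]
Since $F$ is nondecreasing, $F(\nu/r)$ is a combination of the indicators of $\nu\ge b$, $0\le b\le r$, with nonnegative coefficients summing to $F(1)\le1$. Hence
\[
o_f\le\lambda_fF_r^+(\omega_{\Res})+O(\sqrt\delta)\qquad\text{whenever }|f|\ge2 .
\]

Substituting in Eq.~(\ref{eq:of}), we find
\[
\frac1k\sum_iJ_i(\phi)\le\sum_{|f|=1}\lambda_f+KF_r^+(\omega_{\Res})\sum_{|f|\ge2}\lambda_f+O(\sqrt\delta).
\]
The lemma follows from $\sum_f\lambda_f=1$.
\end{proof}

Since $\sqrt\delta=k^{-1/8}$, Lemmas~\ref{lem:single} and \ref{lem:sum} give the upper bound in Eq.~(\ref{eq:main}). This completes the proof of Theorem~\ref{thm:cap}.

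\section{V.~~Small channels separating quantum and non-signaling coding}

Let $q$ be a prime power. Two senders input pairs $(u_i,a_i)\in\F_q^2$. The channel delivers $u_i$ to receiver $i$ if $a_1+a_2=u_1u_2$, and otherwise erases both outputs. Restricted to nonzero $u_i$ and with a joint receiver, this is the two-sender channel for which Ref.~\cite{YJ2} separates non-signaling from local coding. With separate receivers, a character sum of the kind used for the $q$-ary CHSH game \cite{BS} also bounds all entangled codes.

\begin{proposition}
For this interference channel, $C^{(\NS)}\ge2\log q$ and $C^{(\Q)}\le2\log\big(2+(q-1)/\sqrt q\big)$.
\end{proposition}

The ratio of these bounds tends to $2$. For $q=16$, they are $8$ bits and less than $5.05$ bits.

\begin{proof}
The box that outputs a uniform $a_1$ and $a_2=u_1u_2-a_1$ is non-signaling and makes the channel noiseless.

Consider a quantum code of length $n$, with a pure state $\psi$ and with measurements $L_{\mathbf x|m}$ for sender $1$. Let $p_D$ be the probability that the set of unerased uses is $D$ and both messages are decoded correctly. Given $D$, receiver $i$ applies a function $g_i$ to a string in $\F_q^D$. Fix a nontrivial additive character $\chi$ of $\F_q$. For $z,u\in\F_q^D$, put
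\[
T^z_u=\frac1{|\mathcal M_1|}\sum_{\mathbf x:\,u_D(\mathbf x)=u}\chi\big(z\cdot a_D(\mathbf x)\big)\,L_{\mathbf x|g_1(u)},
\]
where $u_D(\mathbf x)$ and $a_D(\mathbf x)$ are the two components of the codeword on $D$. Define $T'^z_v$ likewise for sender $2$. Dropping the condition outside $D$ and expanding the condition on $D$ in characters gives
\[
p_D\le q^{-|D|}\sum_z\Big|\sum_{u,v}\chi\Big(-\sum_{t\in D}z_tu_tv_t\Big)\langle\psi|T^z_u\otimes T'^z_v|\psi\rangle\Big| .
\]

We have $0\le T^0_u\le1/|\mathcal M_1|$ and $\sum_uT^0_u\le1$. We can write $T^z_u=W^\dagger\Omega W$ with $W^\dagger W=T^0_u$ and $\Omega$ unitary, by stacking the square roots of the summands of $T^0_u$ into $W$. So $T^z_uT^{z\dagger}_u$ and $T^{z\dagger}_uT^z_u$ are both at most $T^0_u/|\mathcal M_1|$. Therefore
\[
\sum_u\|T^{z\dagger}_u\psi\|^2\le1/|\mathcal M_1|,\qquad\sum_v\|T'^z_v\psi\|^2\le1/|\mathcal M_2| .
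\]
The matrix of characters, indexed by $u$ and $v$, is a tensor product over $t\in D$. Each factor has norm $q$ if $z_t=0$ and $\sqrt q$ otherwise. By the Cauchy-Schwarz inequality,
\[
p_D\le\frac{\big(1+(q-1)/\sqrt q\big)^{|D|}}{\sqrt{|\mathcal M_1||\mathcal M_2|}} .
\]
Summing over $D$ bounds the success probability by $\big(2+(q-1)/\sqrt q\big)^n/\sqrt{|\mathcal M_1||\mathcal M_2|}$. It tends to zero above the stated sum rate.
\end{proof}

\end{document}
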